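\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\CU}{\mathcal U}
\newcommand{\CA}{\mathcal A}
\newcommand{\CT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\smallskip\noindent{\it Step #1- #2.}}
\allowdisplaybreaks

\begin{document}
\title{\bf Uniqueness and classification of singular solutions of the heat equation with spatially degenerate absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the nonnegative solutions of $\partial_tu-\Delta u+h(|x|)u^p=0$ in $\R^N\times(0,\infty)$ which vanish at $t=0$ for $x\neq0$, where $p>1$ and $h$ is nondecreasing. They always form a totally ordered one-parameter family. If $h(r)=O(r^\beta)$ for some $\beta>N(p-1)-2$, in particular if $h$ is flat at $0$ or if $p<1+2/N$, there is at most one very singular solution. Under the same condition, and for $N\geq2$, every solution with singularities on the axis $x=0$ is determined by a closed set of times and a Radon measure. The exponent is optimal: for every $p\geq1+2/N$ we construct potentials $h(r)=o(r^{N(p-1)-2})$ with a continuum of very singular solutions, both with and without fundamental solutions.
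\end{abstract}

\section{Introduction}

Let $p>1$ and let $h\in C([0,\infty))$ be nondecreasing and positive on $(0,\infty)$. We denote by $\CU_0$ the set of nonnegative solutions of
\begin{equation}\label{E}
\partial_tu-\Delta u+h(|x|)u^p=0
\end{equation}
in $Q:=\R^N\times(0,\infty)$ which vanish continuously at every point $(x,0)$, $x\ne0$. The mass $\int u(x,t)\,dx$ of such a solution has a limit $k\in[0,\infty]$ as $t\to0$. If $0<k<\infty$, then $u$ is the {\it fundamental solution} $u_k$ with initial data $k\delta_0$. It exists if and only if
\begin{equation}\label{I}
\int_0^1h(r)\,r^{-1-\beta_*}\,dr<\infty,\qquad\text{where }\ \beta_*:=N(p-1)-2,
\end{equation}
and then $u_k$ increases to a limit $u_\infty$ as $k\to\infty$. We set $u_0=0$. An element of $\CU_0$ with infinite initial mass is called a {\it very singular solution} (V.S.S.).

The case $h\equiv1$ is classical. Brezis and Friedman \cite{BF} proved that $\CU_0=\{0\}$ when \eqref{I} fails. When it holds, Brezis, Peletier and Terman \cite{BPT} found a self-similar V.S.S., Kamin and Peletier \cite{KP} identified it with $u_\infty$, and Oswald \cite{Os} proved that
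\begin{equation}\label{class}
\CU_0=\{u_k:\ 0\le k\le\infty\}.
\end{equation}
Shishkov and V\'eron \cite{SV} extended these results to $h(r)=r^\beta$. Similar classifications are known for other scale invariant equations \cite{MV02,AV,LSS}.

The article \cite{SV} also began the study of potentials which vanish to infinite order at $0$, written as $h(r)=e^{-\omega(r)/r^2}$. It shows that $u_\infty$ is infinite on the whole axis $\{0\}\times(0,\infty)$ if $\liminf_{r\to0}\omega(r)>0$; such a solution is called a {\it razor blade}. It also shows, under monotonicity and regularity assumptions on $\omega$, that $u_\infty$ is a V.S.S. if the Dini condition
\begin{equation}\label{D}
\int_0^1r\ln\frac1{h(r)}\,dr<\infty
\end{equation}
holds. Marcus and Shishkov \cite{MS} proved that this condition is sharp: when it fails, suitable data shrinking to an infinite Dirac mass produce blow-up along the axis. Propagation along curves is studied in \cite{SV13}. These works decide whether a V.S.S. exists. To our knowledge, its uniqueness and the classification \eqref{class} have remained open for flat potentials, even for $h(r)=e^{-1/r}$.

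Our first result needs no further assumption on $h$ or $p$.
\medskip

\noindent{\bf Theorem A (structure of $\CU_0$)} {\it Every $u\in\CU_0$ is radial and nonincreasing in $|x|$. Two distinct elements of $\CU_0$ are strictly ordered in $Q$, and $u\mapsto u(0,1)$ is a bijection from $\CU_0$ onto an interval containing $0$.}
\medskip

To identify this family we assume that
\begin{equation}\label{H}
h(r)=O(r^\beta)\quad\text{as }r\to0,\qquad\text{for some }\beta>\beta_*.
\end{equation}
This holds for every $h$ if $p<1+2/N$, and for every $p$ if $h$ is flat at $0$. It implies \eqref{I}.
\medskip

\noindent{\bf Theorem B (uniqueness of the V.S.S.)} {\it Assume \eqref{H}.

\noindent I- If \eqref{D} holds, then $u_\infty$ is the only V.S.S., and \eqref{class} is valid.

\noindent II- If \eqref{D} fails, there is no V.S.S., and $u_\infty(x,t)\to\infty$ as $x\to0$ for every $t>0$.}
\medskip

The alternative governed by \eqref{D} is essentially that of \cite{SV,MS}; the main point here is uniqueness. In Corollary \ref{curve} we extend it to measurable potentials, without symmetry, which are comparable to $h(|x-\gamma(t)|)$ for a $C^2$ curve $\gamma$.

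Next we allow arbitrary singularities on the axis. Let $\CU$ be the set of nonnegative solutions of \eqref{E} in $(\R^N\setminus\{0\})\times(0,\infty)$ which vanish continuously at $t=0$, and extend them by $0$ for $t\le0$. For $u\in\CU$ we define the closed set
\[
S(u)=\Big\{s\geq0:\ t\mapsto\int_{B_1}u(x,t)\,dx\ \text{ is unbounded in every neighbourhood of }s\Big\}.
\]
If \eqref{H} holds and $N\geq2$, we shall see that there is a nonnegative Radon measure $\mu$ on $[0,\infty)\setminus S(u)$ such that
\begin{equation}\label{trace}
\partial_tu-\Delta u+hu^p=\delta_0\otimes\mu\quad\text{in }\mathcal D'\big(\R^N\times(\R\setminus S(u))\big).
\end{equation}
By analogy with the initial trace of Marcus and V\'eron \cite{MV99}, we call $(S(u),\mu)$ the {\it trace} of $u$ on the axis.
\medskip

\noindent{\bf Theorem C (classification of all singularities on the axis)} {\it Assume \eqref{H} and $N\geq2$. Every $u\in\CU$ is determined by its trace. Moreover, let $S\subset[0,\infty)$ be closed and let $\mu$ be a nonnegative Radon measure on $[0,\infty)\setminus S$.

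\noindent I- If \eqref{D} holds, $(S,\mu)$ is the trace of some $u\in\CU$.

\noindent II- If \eqref{D} fails, $(S,\mu)$ is a trace if and only if $S$ is empty or a half-line $[t_*,\infty)$.}
\medskip

Thus $u_k$ has trace $(\emptyset,k\delta_0)$ and the V.S.S. has trace $(\{0\},0)$. In case II, the razor blade $u_\infty$ is the only $u\in\CU$ with $0\in S(u)$. For $h\equiv1$, solutions with weak or strong singularities along moving points and manifolds were studied in \cite{TY,TYa}, where uniqueness is obtained for a prescribed asymptotic behaviour.

One might expect that \eqref{H} can be replaced by \eqref{I}, and that the singularity is removable when \eqref{I} fails, as it is for powers. Both expectations are false.
\medskip

\noindent{\bf Theorem D (non-uniqueness at the critical order)} {\it Assume $p\geq1+2/N$. For each of the following statements there is a bounded nondecreasing $h$, smooth and positive on $(0,\infty)$, satisfying \eqref{D} and $h(r)=o(r^{\beta_*})$ as $r\to0$, for which the statement is true.

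\noindent (i) There is no fundamental solution, but there is a continuum of V.S.S.

\noindent (ii) All the $u_k$ exist, $u_\infty$ is a V.S.S., and there is a continuum of larger V.S.S.}
\medskip

In particular, uniqueness of the V.S.S. holds for all nondecreasing potentials if and only if $p<1+2/N$.

The proofs use translations in time in place of self-similarity. Theorem A rests on a nodal domain argument in the spirit of \cite{Ma}; comparing the steepness of time translates is familiar in the theory of fronts \cite{DGM}. For Theorems B and C we select a sequence of scales at which we can estimate, from above and from below, how long a singular solution stays above a given level. It follows that every solution with an isolated singularity is dominated by a bounded number of arbitrarily small time translates of $u_\infty$. We conclude by the convexity device of Marcus and V\'eron \cite{MV98}. The upper estimate is an iteration of Domar's type \cite{Do}, and the barrier in Proposition \ref{two} is suggested by the ultracontractivity method of Davies and Simon \cite{DS}.

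A natural {\bf open problem} is to find, for $p\geq1+2/N$, a condition on $h$ which is necessary and sufficient for uniqueness.
\medskip

\noindent The remaining sections are: 2 Isolated singularities - 3 Uniqueness of very singular solutions - 4 Razor blades and the trace on the axis - 5 The critical order of degeneracy.

\section{Isolated singularities}

We write $q=1/(p-1)$, $O=(0,0)$ and $\CA=\{0\}\times\R$. The heat kernel, extended by $0$ for $t\le0$, is $E$, and $\EE[\nu]=E*\nu$ is the heat potential of a measure $\nu$ on $\R^{N+1}$.

Solutions, subsolutions and supersolutions in an open set are nonnegative continuous functions which satisfy \eqref{E}, or the corresponding inequality, in the sense of distributions. Locally bounded families of solutions are relatively compact for local uniform convergence. Sums of supersolutions, and their multiples by constants $\geq1$, are supersolutions. After extension by zero, the elements of $\CU$ and $\CU_0$ are solutions in $\R^{N+1}\setminus\CA$ and $\R^{N+1}\setminus\{O\}$ respectively.

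\subsection{The {\it a priori} estimates}

We recall three standard facts.
\smallskip

\noindent(a) {\it The Keller--Osserman estimate.} There is $C_0=C_0(N,p)\geq1$ such that
\begin{equation}\label{KO}
z(x,t)\le C_0\big(d^2h(|x|-d)\big)^{-q},\qquad 0<d<|x|,
\end{equation}
for every subsolution $z$ in $B_d(x)\times\R$ which vanishes for $t\le0$. In particular, a subsolution outside $\CA$ which vanishes for $t\le0$ tends to $0$ as $|x|\to\infty$, uniformly in $t$.
\smallskip

\noindent(b) {\it The comparison principle.} We call a set $P$ {\it thin} if it is finite, or if $N\geq2$ and it is a line parallel to $\CA$. Thin sets are polar. Hence, if $G$ is open, a supercaloric function in $G\setminus P$ which is locally bounded from below near $P$ extends to a supercaloric function in $G$ \cite[Ch.~7]{Wa}. Let $z$ be a subsolution and $v$ a supersolution in $G\setminus P$. Assume that $(z-v)_+$ is locally bounded in $\overline G$, vanishes for large negative $t$, and tends to $0$ on $\partial G\setminus P$ and as $|x|\to\infty$. Then $z\le v$. Indeed, by Kato's inequality, the extension of $(z-v)_+$ by zero is subcaloric outside $P$, and therefore everywhere. If the assumptions hold only for $t<t_1$, so does the conclusion.
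\smallskip

\noindent(c) {\it Measure data.} Let $\nu\geq0$ be a finite, compactly supported measure on $\R^{N+1}$ with $h\,\EE[\nu]^p\in L^1_{loc}$. There is a unique $u=u[\nu]$ such that $0\le u\le\EE[\nu]$ and $\partial_tu-\Delta u+hu^p=\nu$. It satisfies $u+\EE[hu^p]=\EE[\nu]$, and $\nu\mapsto u[\nu]$ is increasing and subadditive. This follows by truncating the nonlinearity and using Kato's inequality (see \cite{MV02} and \cite[Sect.~2]{SV13}). Condition \eqref{I} is equivalent to $hE^p\in L^1_{loc}$, and $u_k=u[k\delta_O]$.
\smallskip

The time scale associated with a radius $r$ is
\[
\tau(r)=r^2+\int_0^rs\ln\frac{h(r)}{h(s)}\,ds.
\]
If \eqref{D} holds, $\tau(r)\to0$ as $r\to0$. Otherwise $\tau\equiv\infty$.

\begin{lemma}\label{upper}
Let $z\geq0$ be bounded and subcaloric in $\R^N\times(t_0,t_1)$, and assume that
\begin{equation}\label{KO2}
z(x,t)\le C_0\big(d^2h(d)\big)^{-q}\quad\text{whenever }|x|\geq2d>0.
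\end{equation}
There is $C=C(N,p)$ such that, for every $r>0$,
\[
z(\cdot,t)\le2C_0\big(r^2h(r)\big)^{-q}\quad\text{if }\ t_0+C\tau(r)\le t<t_1.
\]
\end{lemma}

\begin{proof}
Put $d_j=2^{-j}r$ and $M_j=C_0(d_j^2h(d_j))^{-q}$, so that $M_j\uparrow\infty$. The function $(z-M_j)_+$ is subcaloric and vanishes outside $B_{2d_j}$. After a time $s$ its supremum is therefore multiplied by at most $Ce^{-cs/d_j^2}$. Thus the bound $z\le2M_{j+1}$ improves to $z\le2M_j$ within a time
\[
Cd_j^2\Big(1+\ln\frac{M_{j+1}}{M_j}\Big)\le C\int_{d_{j+2}}^{d_{j+1}}s\Big(1+\ln\frac{h(r)}{h(s)}\Big)ds,
\]
and the improved bound persists. We start from an index $J$ with $z\le2M_J$ and add these times for $j=J-1,\dots,0$.
\end{proof}

\begin{lemma}\label{spread}
There is $\Lambda=\Lambda(N)>0$ with the following property. Let $u$ be a solution for $t>t_0$ with bounded data $u(\cdot,t_0)\geq b$ in $B_{\rho/(2K)}$, where $K\geq1$ and $\rho^2h(\rho)b^{p-1}\le1$. Then
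\[
u(\cdot,t_0+s\rho^2)\geq K^{-N}e^{-\Lambda s}\,b\quad\text{in }\overline B_{\rho/2},\qquad\forall s\geq1.
\]
\end{lemma}

\begin{proof}
Let $\phi$ solve $\partial_s\phi-\Delta\phi+\phi=0$ in $B_1$, with zero lateral data and initial data $\one_{B_{1/(2K)}}$. Since $\phi\le1$, the function $b\,\phi(x/\rho,(t-t_0)/\rho^2)$ is a subsolution in $B_\rho$. The claim follows because, for $s\geq1$, the Dirichlet heat kernel of $B_1$ is at least $e^{-Cs}$ on $\overline B_{1/2}\times\overline B_{1/2}$.
\end{proof}

\subsection{The ordering of solutions}

\begin{lemma}\label{sym}
Let $u\in\CU_0$, or let $u\in\CU$ and $N\geq2$. Then $u$ is radial and nonincreasing in $|x|$.
\end{lemma}

\begin{proof}
Let $\Pi$ be an open half-space with $0\notin\overline\Pi$, and let $x^*$ be the reflection of $x$ in $\partial\Pi$. For $x\in\Pi$ we have $h(|x^*|)\le h(|x|)$. Hence $u(x^*,t)$ is a supersolution in $\Pi\times\R$ outside a thin set, while $u$ is bounded there. By (b), $u(x,t)\le u(x^*,t)$. Every pair of points with $|x|>|x^*|>0$ is obtained from some $\Pi$, and the lemma follows by continuity.
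\end{proof}

\begin{lemma}\label{mass}
If $u\in\CU_0$, its mass $m(t)=\int u(x,t)\,dx$ is finite and nonincreasing for $t>0$, and $\int_{|x|>\eps}u(x,t)\,dx\to0$ as $t\to0$ for every $\eps>0$. Let $k=m(0+)$. If $k=0$, then $u=0$. If $0<k<\infty$, then \eqref{I} holds and $u=u_k$.
\end{lemma}

\begin{proof}
In $\{|x|>\eps\}$, $u$ is dominated by the caloric function with zero initial data and constant lateral data. Duhamel's formula gives $m(t)+\int_s^t\!\int hu^p=m(s)$ for $0<s<t$. This proves the first assertions.

If $k<\infty$, we let $s\to0$ in Duhamel's formula and obtain $u+\EE[hu^p]=kE$. In particular $\|kE(\cdot,t)-u(\cdot,t)\|_{L^1}\to0$ as $t\to0$. If $k>0$, the mass of $u(\cdot,t)$ in $\{\sqrt t<|x|<2\sqrt t\}$ is thus bounded from below for small $t$. By Lemma \ref{sym}, $u\geq ct^{-N/2}$ in $B_{\sqrt t}$. Integrating $hu^p$ over $\{|x|^2<t<2|x|^2\}$ near $O$ yields \eqref{I}, and $u=u_k$ by (c).
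\end{proof}

\begin{proof}[Proof of Theorem A]
By the strong maximum principle and (b), two ordered elements of $\CU_0$ which agree at one point of $Q$ coincide. In particular the nonzero elements are positive in $Q$. Let $u$ and $v$ be two of them, considered as functions of $r=|x|$ and $t$.

\step1{A forbidden sign pattern} Fix $s,t_0>0$ and put $z(r,t)=u(r,t)-v(r,t+s)$. We claim that there are no radii $0\le r_1<r_2$ such that
\begin{equation}\label{pattern}
z(r_1,t_0)<0<z(r_2,t_0).
\end{equation}
The function $z$ is continuous on $\Sigma=([0,\infty)\times[0,t_0])\setminus\{O\}$, bounded from below, and negative for $t=0$. Assume \eqref{pattern}. Let $G^-$ and $G^+$ be the components of $\{z<0\}$ and $\{z>0\}$ in $\Sigma$ which contain $(r_1,t_0)$ and $(r_2,t_0)$. As functions of $(x,t)$, $|z|\one_{G^\pm}$ are subcaloric for $0<t<t_0$ and tend to $0$ at infinity. They are not identically zero. Since $O$ is polar, neither of them can be both bounded and zero at $t=0$.

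The function $|z|\one_{G^-}$ is bounded. Hence $G^-$ contains a path $\Gamma$ from $(r_1,t_0)$ to a point $(r_3,0)$, $r_3>0$, and this path is at positive distance from $O$. The function $|z|\one_{G^+}$ vanishes at $t=0$, so it is unbounded and $O\in\overline{G^+}$. We can therefore join $(r_2,t_0)$ to $O$ without meeting $\Gamma$, by a path in $G^+$ followed by a short segment. The two paths lie in a rectangle $[0,R]\times[0,t_0]$ and their end points alternate on its boundary. They must intersect, which is a contradiction.

\step2{The order} Letting $s\to0$, we see that \eqref{pattern} is also impossible for $z=u-v$. By symmetry it is impossible for $z=v-u$. Thus $u(\cdot,t)-v(\cdot,t)$ does not change sign, for any $t>0$. One of the two signs occurs along a sequence $t_n\to0$, and by comparison it holds in all of $Q$.

\step3{The range} Let $0<y<u(0,1)$ and $n\geq2$. By continuous dependence there is $\theta_n\in(0,1)$ such that the solution $w_n$ with data $\theta_nu(\cdot,1/n)$ at time $1/n$ satisfies $w_n(0,1)=y$. Since $w_n\le u$, a subsequence converges to some $w\in\CU_0$ with $w(0,1)=y$.
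\end{proof}

\section{Uniqueness of very singular solutions}

Throughout this section and the next one we assume \eqref{H}.

\subsection{Two-sided estimates at good scales}

Put $\beta_0=0$ if $\beta_*<0$, and otherwise fix $\beta_0\in(\beta_*,\beta)$. We say that $r>0$ is {\it good} if
\[
h(rs)\le s^{\beta_0}h(r)\qquad\forall s\in(0,1].
\]
There are arbitrarily small good radii. This is clear if $\beta_0=0$. Otherwise $s^{-\beta_0}h(s)\to0$ as $s\to0$, and every maximum point of this function on an interval $(0,R]$ is good.

The transformation
\begin{equation}\label{scale}
u\longmapsto\big(r^2h(r)\big)^q\,u(rx,r^2t)
\end{equation}
replaces $h$ by $h(r\,\cdot)/h(r)$, and it sends $u_\infty$ to the function $u_\infty$ of the new equation. If $r$ is good, the new potential is {\it normalized}, in the sense that
\[
h(1)=1\quad\text{and}\quad h(s)\le s^{\beta_0}\ \text{ on }(0,1].
\]
In this subsection $h$ is normalized and $\CT=\tau(1)\in[1,\infty]$. In the original variables, $\CT$ corresponds to the time $\tau(r)$. The constants $c,C$ depend only on $N$, $p$ and $\beta_0$; it is essential that they do not depend on $h$. Time intervals with an infinite end point are understood as half-lines.

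\begin{lemma}\label{lower}
There holds $u_\infty\geq c$ in $\overline B_{1/2}\times[3,4+c\CT]$.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ with $\beta_1:=(1-\theta)\beta_0>\beta_*$, so that $\lambda:=(2+\beta_1)q>N$. Choose $K\geq4$ with $K^{\lambda-N}\geq e^{2\Lambda}$, and put
\[
\rho_j=K^{-j},\qquad\ell_j=\ln\frac1{h(\rho_j)},\qquad b_j=\rho_j^{-\lambda}e^{\theta q\ell_j}.
\]
Then $b_0=1$ and $\rho_j^2h(\rho_j)b_j^{p-1}=\rho_j^{-\beta_1}h(\rho_j)^{1-\theta}\le1$.

\step1{The starting scale} Since $\beta_1>\beta_*$, the equation $\partial_tw-\Delta w+|x|^{\beta_1}w^p=0$ has a positive solution in $B_1\times(0,\infty)$ with zero lateral data and initial data $\delta_0$. Put
\[
\eta=\min\Big\{K^{-\lambda},\ \min_{\overline B_{1/2}}w(\cdot,1)\Big\}.
\]
Fix $J\geq1$. In $B_{\rho_J}$ we have $h(|x|)\le h(\rho_J)^\theta|x|^{\beta_1}$, so $b_Jw(x/\rho_J,t/\rho_J^2)$ is a subsolution there. Its initial mass is $k=b_J\rho_J^N$. Hence $u_k(\cdot,\rho_J^2)\geq\eta b_J$ in $B_{\rho_J/2}$.

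\step2{From one scale to the next} Assume that $u_k(\cdot,t_0)\geq\eta b_j$ in $B_{\rho_j/2}$ for some $j\geq1$, and let
\[
0\le s_j\le\theta q\Lambda^{-1}(\ell_j-\ell_{j-1}).
\]
We apply Lemma \ref{spread} with radius $\rho_j$ and ratio $1$. At time $t_0+(1+s_j)\rho_j^2$ it gives
\[
u_k\geq b:=e^{-\Lambda}K^\lambda\eta\,b_{j-1}\quad\text{in }B_{\rho_j/2}.
\]
Since $b\le b_{j-1}$, we may apply it again with radius $\rho_{j-1}$, ratio $K$ and $s=1$. After a further time $\rho_{j-1}^2$ we obtain $u_k\geq K^{-N}e^{-\Lambda}b\geq\eta b_{j-1}$ in $B_{\rho_{j-1}/2}$.

\step3{End of the proof} By iteration, $u_k\geq\eta$ in $B_{1/2}$ at time $t_J+\sum_{j=1}^Js_j\rho_j^2$, where
\[
t_J=\rho_J^2+\sum_{j=1}^J(\rho_j^2+\rho_{j-1}^2)\in[1,2].
\]
We use Lemma \ref{spread} once more, with radius and ratio $1$ and $1\le s\le4$, and we let the $s_j$ vary. This gives $u_\infty\geq e^{-4\Lambda}\eta$ in $\overline B_{1/2}\times[3,5+T_J]$, where
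\[
T_J=\frac{\theta q}\Lambda\sum_{j=1}^J\rho_j^2(\ell_j-\ell_{j-1})\geq c\sum_{j=1}^J\rho_j^2\ell_j\geq c\int_{\rho_J}^1s\ln\frac1{h(s)}\,ds.
\]
The first inequality is a summation by parts, with $\ell_0=0$. Finally we let $J\to\infty$.
\end{proof}

The potential may increase very abruptly near $|x|=1$, so Lemma \ref{lower} and \eqref{KO} do not yet give matching bounds on any sphere. We locate such a sphere by means of the radial solution $Z$ of
\[
\Delta Z=hZ^p\ \text{ in }\{|x|>1/2\},\qquad Z(1/2)=1,\qquad Z(\infty)=0.
\]
It is positive. Since $r^{N-1}Z'$ increases and $Z\to0$, we have $Z'<0$, and then $Z''>0$ by the equation. We put $\psi=-Z'/Z$ and $V=hZ^{p-1}$, and we extend $Z$ by $1$ in $B_{1/2}$.

\begin{lemma}\label{sat}
There is $r_*\in(1/2,3)$ such that
\begin{equation}\label{sat1}
1+\psi^2+V\geq c/Z\quad\text{on }[1/2,r_*],
\end{equation}
and such that every subsolution $z$ outside $\CA$ which vanishes for $t\le0$ satisfies
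\begin{equation}\label{sat2}
z(x,t)\le CZ(r_*)\quad\text{for }|x|\geq r_*.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=4\cdot6^{N-1}$. If $\psi<A$ on $[1/2,2]$, then $Z(2)\geq e^{-2A}$. In this case we take $r_*=2$ and use \eqref{KO} with $d=1$.

Otherwise let $r_0$ be the first point of $[1/2,2]$ where $\psi\geq A$. Then $Z(r_0)\geq e^{-2A}$. Let $r_1$ be the largest number in $[r_0,3]$ such that $V<\psi^2/2$ on $[r_0,r_1)$. From $\psi'=\psi^2-V-(N-1)\psi/r$ we get
\[
\frac d{dr}\ln\big(r^{N-1}\psi\sqrt Z\big)=\frac\psi2-\frac V\psi,
\]
and therefore
\begin{equation}\label{ric}
-2\big(\sqrt Z\big)'=\psi\sqrt Z\geq4\sqrt{Z(r_0)}\quad\text{on }[r_0,r_1].
\end{equation}
Since $Z>0$, this forces $r_1\le r_0+1/2<3$. Hence $V(r_1)\geq\psi(r_1)^2/2$, and $\psi(r_1)\geq4$ by \eqref{ric}.

Put $d=1/(2\psi(r_1))$ and $r_*=r_1+d$. By convexity, $Z\geq Z(r_1)/2$ on $[r_1,r_*]$. For $|x|\geq r_*$, estimate \eqref{KO} gives
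\[
z\le C_0\big(d^2h(r_1)\big)^{-q}=C_0\big(d^2V(r_1)\big)^{-q}Z(r_1)\le2\cdot8^qC_0\,Z(r_*).
\]
Inequality \eqref{sat1} is clear on $[1/2,r_0]$, and it follows from \eqref{ric} on $[r_0,r_1]$. On $[r_1,r_*]$, the monotonicity of $h$ gives $V\geq2^{1-p}V(r_1)\geq c/Z$.
\end{proof}

\begin{proposition}\label{two}
There are constants $c_1,C_1>0$ such that
\begin{equation}\label{two1}
u_\infty\geq c_1Z\quad\text{in }\overline B_{r_*}\times[4,4+c_1\CT],
\end{equation}
and such that the following holds when $\CT<\infty$. Let $z$ be a subsolution outside a thin subset of $\CA$, which vanishes for $t\le0$. If $z$ is bounded near $\{0\}\times[t_1-C_1\CT,t_1]$, then
\begin{equation}\label{two2}
z(\cdot,t_1)\le C_1Z\quad\text{in }\overline B_{r_*}.
\end{equation}
\end{proposition}

\begin{proof}
For small $c'$ we have $c'E\le1$ in $\{|x|\geq1/2\}$. Since $\nabla Z\cdot\nabla E\geq0$, the function $c'ZE$ is a subsolution there. Given $t\in[4,4+c\CT]$, we start this subsolution at time $t-1$ and compare it with $u_\infty$. Lemma \ref{lower} provides the inequality on $|x|=1/2$, and \eqref{two1} follows.

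For \eqref{two2}, Lemma \ref{upper} shows that $z\le C$ in $\R^N\times[t_1-1,t_1]$ if $C_1$ is large. Let $c\le1$ be the constant in \eqref{sat1}. For $s=t-t_1+1\in[0,1]$ and $M\geq1$ we put
\[
\Psi(x,s)=M\,Z(x)^s\exp\int_0^sg(\sigma)\,d\sigma,\qquad g(s)=1+\ln\frac1{cs(1-s)}.
\]
The function $g$ is positive and integrable. In the annulus $1/2<|x|<r_*$, with $\xi=cs(1-s)/Z$,
\begin{align*}
\frac{\partial_s\Psi-\Delta\Psi+V\Psi}\Psi&=g+\ln Z+(1-s)V+s(1-s)\psi^2\\
&\geq1-\ln\xi+s(1-s)\Big(\frac cZ-1\Big)\geq\xi-\ln\xi>0.
\end{align*}
Since $\Psi\geq Z$, we have $h\Psi^p\geq V\Psi$, so $\Psi$ is a supersolution. For $M$ large it dominates $z$ at $s=0$, on $|x|=1/2$ and, by \eqref{sat2}, on $|x|=r_*$. At $s=1$ we obtain \eqref{two2}.
\end{proof}

\subsection{The uniqueness theorem}

We return to the original potential.

\begin{lemma}\label{conc}
Let $u\in\CU_0$, or let $u\in\CU$ and $N\geq2$. If $s\in S(u)$, then $u(x,t)\geq u_\infty(x,t-s)$.
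\end{lemma}

\begin{proof}
Fix $k>0$. By \eqref{KO} and the definition of $S(u)$, there are $t_n\to s$ and $\eps_n\to0$ such that $\int_{B_{\eps_n}}u(x,t_n)\,dx>k$. Choose $M_n$ so that $f_n=\min\{u(\cdot,t_n),M_n\}\one_{B_{\eps_n}}$ has mass $k$. Then $v_n:=u[f_n\otimes\delta_{t_n}]\le u$ by (b).

By Lemma \ref{sym}, $f_n$ is radially nonincreasing. It is thus an average, over $\rho\le\eps_n$, of the functions $k|B_\rho|^{-1}\one_{B_\rho}\le CkE(\cdot,\rho^2)$. Jensen's inequality yields
\[
\int_{t_n}^{t_n+\sigma}\!\!\int_{B_1}hv_n^p\,dx\,dt\le Ck^p\int_0^{\sigma+\eps_n^2}\!\!\int_{B_1}hE^p\,dx\,dt.
\]
Hence $hv_n^p$ does not concentrate at $(0,s)$. The $v_n$ have mass at most $k$ and are locally uniformly bounded away from this point. We can therefore pass to the limit in the equation, and $v_n\to u_k(\cdot,\cdot-s)$ by (c). Finally we let $k\to\infty$.
\end{proof}

If $\nu\geq0$ is a finite, compactly supported measure on $[0,\infty)$, then $U_\nu:=u[\delta_0\otimes\nu]$ exists, by \eqref{I} and Jensen's inequality. For a closed set $S\subset[0,\infty)$ and a Radon measure $\mu\geq0$ on $[0,\infty)\setminus S$ we define
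\begin{equation}\label{US}
U_{S,\mu}=\sup\Big\{U_\nu:\ \nu=\mu|_F+\sum_{i=1}^nk_i\delta_{s_i}\Big\},\qquad U_S=U_{S,0}.
\end{equation}
Here $F$ is any compact set disjoint from $S$, $n$ is arbitrary, $s_i\in S$ and $k_i\geq0$. This family is directed upwards and satisfies \eqref{KO}. So $U_{S,\mu}$ is the limit of an increasing sequence of its members, and it belongs to $\CU$. Note that $U_{\{0\}}=u_\infty$.

\begin{lemma}\label{glue}
Let $N\geq2$, let $v$ be a supersolution outside $\CA$, and let $\nu_1,\dots,\nu_n$ have disjoint compact supports. If $v\geq U_{\nu_i}$ for every $i$, then $v\geq U_{\nu_1+\dots+\nu_n}$.
\end{lemma}

\begin{proof}
By subadditivity, $(U_{\nu_1+\dots+\nu_n}-v)_+\le\sum_{j\ne i}U_{\nu_j}$ for every $i$. The left-hand side is thus locally bounded, and (b) applies.
\end{proof}

The next proposition is the central step of the proofs of Theorems B and C.

\begin{proposition}\label{key}
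Assume one of the following:

\noindent(i) \eqref{D} holds, $S=\{0\}$ and $P=\{O\}$;

\noindent(ii) $N\geq2$, $S\subset[0,\infty)$ is closed and nonempty, and $P=\CA$.

\noindent Let $z\geq0$ be continuous outside $P$, zero for $t\le0$, and bounded near each point $(0,t)$ with $t\notin S$. If
\begin{equation}\label{diff}
\partial_tz-\Delta z+h\big((U_S+z)^p-U_S^p\big)\le0\quad\text{outside }P,
\end{equation}
then $z=0$.
\end{proposition}

\begin{proof}
If \eqref{D} holds, Lemma \ref{upper} and \eqref{KO} bound the $u_k$ locally uniformly outside $O$, so that $u_\infty\in\CU_0$. Thus in both cases $U_S$ is a solution outside $P$. By \eqref{diff}, $z$ is a subsolution.

\step1{There holds $z\le CU_S$} Let $r$ be good. We apply \eqref{scale} and keep the same letters for the rescaled objects.

Assume first \eqref{D}, and consider the closed sets
\[
F=S+[0,C_1\CT],\qquad\mathcal C=\overline B_{r_*}\times F.
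\]
If $t\notin F$, then $[t-C_1\CT,t]$ does not meet $S$, so \eqref{two2} holds at time $t$. Together with \eqref{sat2} and continuity, this shows that $z$ is bounded outside $\mathcal C$ and that $z\le CZ$ on $\partial\mathcal C\setminus P$.

Let $n$ be the smallest integer larger than $C_1/c_1$, and put
\[
\sigma_i=4-ic_1\CT,\qquad v(x,t)=\sum_{i=0}^{n-1}U_S(x,t+\sigma_i).
\]
If $t\in F$, there are $s\in S$ and $i$ such that $t+\sigma_i-s\in[4,4+c_1\CT]$. Since $U_S\geq u_\infty(\cdot,\cdot-s)$, inequality \eqref{two1} gives $v\geq c_1Z$ on $\mathcal C$. Moreover $v$ is a supersolution outside a thin set. By (b), $z\le Cv$ outside $\mathcal C$. In the original variables this implies
\begin{equation}\label{shift}
z(x,t)\le C\sum_{i=0}^{n-1}U_S(x,t+r^2\sigma_i)\quad\text{for }|x|>3r.
\end{equation}
Here $C$ and $n$ do not depend on $r$, and $|r^2\sigma_i|\le C\tau(r)$. Letting $r\to0$ through good radii, we obtain $z\le CnU_S$.

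If \eqref{D} fails, put $t_*=\min S$. By (b), $z=0$ for $t<t_*$. Since $\CT=\infty$, the same argument applies with $F=[t_*,\infty)$ and the single shift $\sigma_0=4$. It gives \eqref{shift} with $n=1$, and again we let $r\to0$.

\step2{Removal of the constant} Let $z\le CU_S$, and put $z'=z/(2C)$ and $w=U_S-z'\geq U_S/2$. By \eqref{diff} and convexity,
\[
\partial_tw-\Delta w+hw^p\geq h\big((U_S-z')^p-U_S^p+pU_S^{p-1}z'\big)\geq0.
\]
Let $s\in S$ and $k>0$, and put $y(x,t)=(u_k(x,t)-w(x,t+s))_+$. This function is locally bounded for $t>0$, hence subcaloric there. Since $w(x,t+s)\geq\frac12u_{2k}(x,t)$ and $u_{2k}\le2u_k$,
\[
\int y(x,t)\,dx\le\int\Big(u_k-\frac12u_{2k}\Big)(x,t)\,dx\longrightarrow0\quad\text{as }t\to0.
\]
Therefore $y=0$, that is, $w\geq U_{k\delta_s}$. It follows that $w\geq U_S$, directly in case (i) and by Lemma \ref{glue} in case (ii). This means that $z=0$.
\end{proof}

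\begin{proof}[Proof of Theorem B]
By Lemma \ref{mass}, the elements of $\CU_0$ with finite initial mass are the $u_k$, $k<\infty$, and every V.S.S. $u$ satisfies $0\in S(u)$. Hence $u\geq u_\infty$ by Lemma \ref{conc}.

If \eqref{D} holds, we have seen that $u_\infty\in\CU_0$, so it is a V.S.S. Proposition \ref{key}(i), applied to $z=u-u_\infty$, shows that it is the only one.

If \eqref{D} fails, Lemma \ref{lower} gives, for every good $r$,
\begin{equation}\label{blade}
u_\infty\geq c\big(r^2h(r)\big)^{-q}\quad\text{in }B_{r/2}\times[3r^2,\infty).
\end{equation}
Thus $u_\infty(x,t)\to\infty$ as $x\to0$ for every $t>0$, and no element of $\CU_0$ dominates $u_\infty$.
\end{proof}

\subsection{Potentials which vanish on a curve}

\begin{corollary}\label{curve}
Let $h$ satisfy \eqref{H}, let $\gamma\in C^2([0,T];\R^N)$ with $\gamma(0)=0$, and let $g$ be a measurable function such that, for some $A\geq1$,
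\[
A^{-1}h(|x-\gamma(t)|)\le g(x,t)\le A\,h(|x-\gamma(t)|).
\]
Then the equation $\partial_tu-\Delta u+gu^p=0$ in $\R^N\times(0,T)$ has exactly one V.S.S. if \eqref{D} holds, and none otherwise.
\end{corollary}

\begin{proof}
We consider only solutions which vanish at $t=0$ away from the origin. In the variable $y=x-\gamma(t)$ the equation reads
\begin{equation}\label{E'}
\partial_tu-\Delta u-\gamma'\cdot\nabla u+gu^p=0.
\end{equation}
The Keller--Osserman barrier tolerates a bounded drift. Hence all these solutions, of \eqref{E} or of \eqref{E'}, are bounded for $|y|\geq1/2$ by a common constant $M$.

\step1{Transfer between the two equations} If $u$ solves \eqref{E'}, then $w=e^{\gamma'\cdot y/2}u$ satisfies
\[
\partial_tw-\Delta w+\Big(\frac{|\gamma'|^2}4-\frac{\gamma''\cdot y}2\Big)w+e^{-(p-1)\gamma'\cdot y/2}gw^p=0.
\]
For a large $C$ independent of $u$, the function $\overline w=Ce^{Ct}w+M$ is therefore a supersolution of \eqref{E} in $B_1\times(0,T)$. The function $\underline w=(C^{-1}e^{-Ct}w-1)_+\one_{B_1}$ is a subsolution in $\R^N\times(0,T)$, and its support shrinks to the origin as $t\to0$.

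Consider the solutions of \eqref{E} with data $\underline w(\cdot,1/n)$ at time $1/n$. They increase with $n$, obey the Keller--Osserman bound outside shrinking balls, and for large $n$ lie between $\underline w$ and $\overline w$ in $B_1$. Their limit $\tilde u\in\CU_0$ satisfies
\[
C^{-1}(1+u)\le1+\tilde u\le C(1+u)\quad\text{for }t<T,
\]
with a larger $C$. Using the factor $e^{-\gamma'\cdot y/2}$, we pass in the same way from \eqref{E} to \eqref{E'}. By Theorem B, \eqref{E'} has a V.S.S. if and only if \eqref{D} holds. In that case any two of them, $v_1$ and $v_2$, satisfy $v_1\le C(1+v_2)$ with a fixed $C$, and hence $v_1\le Cv_2$ by comparison.

\step2{Uniqueness} Let $\kappa\geq1$ be the smallest constant such that $v_1\le\kappa v_2$ for all pairs of V.S.S., and put $\eps=1/(2\kappa)$. By convexity, $v=(1+\eps)v_2-\eps v_1$ is a supersolution, and it dominates the subsolution $v_2/2$. A solution $v_3$ between these two functions is a V.S.S. Thus $v_1\le\kappa v_3\le\kappa v$, that is,
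\[
v_1\le\frac{\kappa(1+\eps)}{1+\kappa\eps}\,v_2.
\]
The minimality of $\kappa$ forces $\kappa=1$.
\end{proof}

\section{Razor blades and the trace on the axis}

In this section $N\geq2$. We first show that the trace is well defined.

\begin{lemma}
If $u\in\CU$, then $hu^p$ is locally integrable in $\R^N\times(\R\setminus S(u))$, and \eqref{trace} holds for a nonnegative Radon measure $\mu$.
\end{lemma}

\begin{proof}
Let $s\notin S(u)$ and let $G$ be a small cylinder centred at $(0,s)$. The local mass of $u$ is bounded, so $u\le C|x|^{-N}$ in $G$ by Lemma \ref{sym}. By \eqref{H},
\[
hu^{p-1}\le A|x|^{\delta-2}\quad\text{in }G,\qquad\text{where }\delta=\min\{1,\beta-\beta_*\}.
\]
Let $\varphi=1+A'|x|^\delta$, with $A'$ chosen so that $\Delta\varphi=(2A+1)|x|^{\delta-2}$. We shrink $G$ so that $\varphi\le2$ in it.

The function $v=\min\{u,M\}$ is a bounded supersolution outside the polar set $\CA$. It is thus a supersolution in $\mathcal D'(G)$. We test it with $\zeta\varphi$, where $\zeta=\zeta_1(x)\zeta_2(t)$ is a cut-off function equal to $1$ near $(0,s)$. This is allowed because $D^2\varphi$ is locally integrable. We obtain
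\[
\iint v\,\zeta\,|x|^{\delta-2}\le\iint v\,\zeta\,\big(\Delta\varphi-hv^{p-1}\varphi\big)\le C\iint_Gu<\infty,
\]
with $C$ independent of $M$. Letting $M\to\infty$, we see that $hu^p$ is integrable in a smaller cylinder $G'$. Now $u+\EE[hu^p\one_{G'}]$ is nonnegative and caloric in $G'\setminus\CA$. It extends to a supercaloric function in $G'$, whose Riesz measure is carried by $\CA$. This proves \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem C]
We show that the solution with trace $(S,\mu)$ is the function $U_{S,\mu}$ of \eqref{US}.

\step1{Uniqueness} Let $u\in\CU$ have trace $(S,\mu)$, and let $F$ be a compact set disjoint from $S$. Near $\{0\}\times S$, the function $(U_{\mu|_F}-u)_+$ is locally bounded because $U_{\mu|_F}$ is. Near the other points of $\CA$ it is subcaloric in the sense of distributions, by \eqref{trace} and Kato's inequality, so it is locally bounded there too. By (b), $u\geq U_{\mu|_F}$. Lemmas \ref{conc} and \ref{glue} now give
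\[
z:=u-U_{S,\mu}\geq0.
\]
If $s\notin S$, take for $F$ a neighbourhood of $s$. Then $z\le u-U_{\mu|_F}$, and the right-hand side is subcaloric near $(0,s)$ because the measures cancel. Hence $z$ is bounded near $(0,s)$. If $S=\emptyset$, then $z=0$ by (b). Otherwise $z$ satisfies \eqref{diff}, since $U_{S,\mu}\geq U_S$, and $z=0$ by Proposition \ref{key}(ii).

\step2{The restriction on $S$} Assume that \eqref{D} fails. By \eqref{H}, $r^N(r^2h(r))^{-q}\to\infty$ as $r\to0$. Hence \eqref{blade} shows that $\int_{B_1}u_\infty(x,t)\,dx=\infty$ for every $t>0$. By Lemma \ref{conc}, $s\in S(u)$ implies $[s,\infty)\subset S(u)$.

\step3{Existence} Let $(S,\mu)$ be given, with $S$ empty or a half-line if \eqref{D} fails, and put $u=U_{S,\mu}$. Since $u\geq U_{k\delta_s}$ for all $k>0$ and $s\in S$, we have $S\subset S(u)$.

Let $s\notin S$, and choose $\eps>0$ so that $F_0=[s-2\eps,s+2\eps]$ does not meet $S$. In \eqref{US} we may restrict ourselves to sets $F\supset F_0$. With $\nu'=\nu-\mu|_{F_0}$ we then have
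\[
U_{\mu|_{F_0}}\le U_\nu\le U_{\mu|_{F_0}}+U_{\nu'}.
\]
In the strip $|t-s|<\eps$, the function $U_{\nu'}$ is bounded independently of $\nu$. If \eqref{D} holds, this follows from Lemma \ref{upper}, with $r$ so small that $C\tau(r)<\eps/2$. If \eqref{D} fails, then $S$ does not meet $(-\infty,s+2\eps]$, and in the strip $U_{\nu'}$ is dominated by the heat potential of the finite measure $\delta_0\otimes\mu|_{[0,s-2\eps]}$. Therefore $s\notin S(u)$. By dominated convergence, $u$ satisfies \eqref{trace} in the strip, with the given measure $\mu$.
\end{proof}

\section{The critical order of degeneracy}

In this section $p\geq1+2/N$, that is, $\beta_*\geq0$ and $2q\le N$. Our potentials are staircases with very sparse steps. Each step traps the heat inside it, and releases it slowly enough to feed the next one.

Let $a_j=1/j$ for statement (i) of Theorem D, and $a_j=1/j^2$ for statement (ii). Starting from a small $r_0>0$ and $r_1=r_0^2$, we define for $j\geq1$
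\[
L_j=\frac{r_{j-1}}{r_j^2},\qquad\eps_{j+1}=e^{-L_j},\qquad
r_{j+1}=\begin{cases}(\eps_{j+1}/a_{j+1})^{1/\beta_*}&\text{if }\beta_*>0,\\[1mm]
\exp(-a_{j+1}/\eps_{j+1})&\text{if }\beta_*=0.\end{cases}
\]
If $r_0$ is small enough, an induction gives
\[
L_j\geq1/r_j,\qquad a_{j+1}\geq r_j,\qquad r_{j+1}\le r_j^2,\qquad\eps_{j+2}\le\eps_{j+1}/2.
\]
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We put
\[
h(r)=\sum_{j\geq2}\eps_j\,\chi(r/r_j).
\]
This function is bounded, continuous and nondecreasing. It is smooth and positive on $(0,\infty)$, and
\begin{equation}\label{stairs}
h\le2\eps_j\ \text{ on }[0,r_{j-1}],\qquad h\geq\eps_j\ \text{ on }[2r_j,\infty).
\end{equation}
The first inequality, used on $[r_j,r_{j-1}]$, shows that $h(r)=o(r^{\beta_*})$. The second one gives
\[
\int_{2r_{j+1}}^{2r_j}r\ln\frac1{h(r)}\,dr\le2r_j^2L_j=2r_{j-1},
\]
so that \eqref{D} holds. The contribution of the $j$-th term of $h$ to the integral in \eqref{I} is comparable to $a_j$. Thus \eqref{I} fails in case (i) and holds in case (ii).

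\begin{lemma}\label{feed}
There are $\delta\in(0,q)$ and $j_0$ with the following property. If $j>j_0$ and $u$ is a solution for $t>t_0$ with bounded data $u(\cdot,t_0)\geq e^{\delta L_j}$ in $B_{r_j/2}$, then
\[
u(\cdot,t_0+2r_{j-1}^2)\geq e^{\delta L_{j-1}}\quad\text{in }B_{r_{j-1}/2}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\max\{2q,N-1\}$. If $\beta_*=0$, then $\alpha=2q=N$, and we put $2\delta=q$. If $\beta_*>0$, then $\alpha<N$, and we put $2\delta=(N-\alpha)/\beta_*$. Since $q\beta_*=N-2q$, in both cases $2\delta\le q$ and
\begin{equation}\label{gain}
\eps_j^{-q}r_j^{\alpha-2q}\geq\eps_j^{-2\delta}=e^{2\delta L_{j-1}}.
\end{equation}
We take $t_0=0$ and write $R=r_{j-1}$.

By \eqref{stairs}, $r_j^2h(r_j)e^{(p-1)\delta L_j}\le1$. Since $R^2/r_j^2=RL_j$, Lemma \ref{spread} gives, for large $j$,
\begin{equation}\label{trap}
u\geq e^{(\delta-2\Lambda R)L_j}\geq e^{\delta L_j/2}\quad\text{in }\overline B_{r_j/2}\times[R^2,2R^2].
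\end{equation}

Put $Y(x)=c\,\eps_j^{-q}r_j^{\alpha-2q}|x|^{-\alpha}$. We have $\Delta Y=\alpha(\alpha+2-N)|x|^{-2}Y$ and $\alpha(p-1)\geq2$. Hence $\Delta Y\geq2\eps_jY^p$ for $|x|\geq r_j/2$, provided $c=c(N,p)$ is small. On $|x|=r_j/2$, $Y$ is bounded by a fixed power of $1/r_j$, and therefore by $e^{\delta L_j/2}$ for large $j$.

Let $\phi(s,t)$ solve the heat equation on $0<s<1$, with $\phi(0,t)=1$, $\phi(1,t)=0$ and $\phi(s,0)=0$. Then $0\le\phi\le1$ and $\partial_s\phi\le0$. In the region $r_j/2<|x|<R$, $t>R^2$, the function $w=Y\,\phi(|x|/R,t/R^2-1)$ satisfies
\[
\partial_tw-\Delta w=-\phi\,\Delta Y+\frac{2\alpha-N+1}{R|x|}\,Y\,\partial_s\phi\le-2\eps_jw^p\le-hw^p.
\]
By \eqref{trap} and comparison, $u\geq w$ there up to time $2R^2$. At this time, \eqref{gain} and \eqref{trap} give $u\geq c\,e^{2\delta L_{j-1}}$ in $B_{R/2}$. This proves the claim for large $j$.
\end{proof}

\begin{lemma}\label{small}
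In case (ii) there is $j_1$, independent of $k$, such that the mass $m$ of $u_k$ satisfies $m(r_j^2)\le2^j$ for all $j\geq j_1$.
\end{lemma}

\begin{proof}
Put $t_j=r_j^2$. Since $m\le k$, the inequality holds for all large indices. Assume that it holds for all indices $\geq j$ and that $m(t_{j-1})>2^{j-1}$. It suffices to bound $j$ independently of $k$.

For $2t_j\le t\le t_{j-1}$ we have $m(t)>2^{j-1}$ and $u_k(\cdot,t)\le C2^jt^{-N/2}$. Moreover
\[
\int|x|^2u_k(x,t)\,dx\le2N\int_0^tm(s)\,ds\le2N\Big(2^jt+\sum_{i\geq j}2^{i+1}t_i\Big)\le C2^jt.
\]
Hence there are constants $c'$ and $C'$ such that the annulus $c'\sqrt t<|x|<C'\sqrt t$ carries a mass at least $2^{j-2}$. If in addition $c'\sqrt t\geq2r_j$, then \eqref{stairs} and H\"older's inequality give
\[
-m'(t)=\int hu_k^p\,dx\geq c\,\eps_j2^{jp}\,t^{-1-\beta_*/2}.
\]
We integrate over $[Ct_j,t_{j-1}]$, using $t_{j-1}\geq r_j$ and the definition of $r_j$. If $j$ exceeds a fixed number, we obtain $2^j\geq c\,a_j2^{jp}=c\,j^{-2}2^{jp}$. This bounds $j$.
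\end{proof}

\begin{proof}[Proof of Theorem D]
Let $w_J$ be the solution with initial data $e^{\delta L_J}\one_{B_{r_J/2}}$. It satisfies \eqref{KO2}. For $d>r_J/2$ this is \eqref{KO}, and for $d\le r_J/2$ it follows from $w_J\le e^{\delta L_J}\le(r_J^2h(r_J))^{-q}$. By \eqref{D} and Lemma \ref{upper}, a subsequence converges, locally uniformly outside $O$, to some $w\in\CU_0$.

Iterating Lemma \ref{feed} and letting $J\to\infty$, we find, for $j\geq j_0$, that $w\geq e^{\delta L_j}$ in $B_{r_j/2}$ at time $2\sum_{i\geq j}r_i^2$. Since the mass is nonincreasing,
\begin{equation}\label{big}
\int w(x,r_j^2)\,dx\geq c\,r_j^N\,e^{\delta/r_j}\qquad\forall j\geq j_0.
\end{equation}
Thus $w$ is a V.S.S.

In case (i), Theorem A provides, for every $y\in(0,w(0,1)]$, an element of $\CU_0$ with value $y$ at $(0,1)$. Since \eqref{I} fails, all of them are V.S.S., by Lemma \ref{mass}.

In case (ii), the $u_k$ exist, and $u_\infty$ is a V.S.S. by \eqref{D} and Lemma \ref{upper}. By Lemma \ref{small}, its mass at time $r_j^2$ is at most $2^j$, which is smaller than the right-hand side of \eqref{big} for large $j$. Theorem A then shows that $u_\infty<w$ in $Q$, and that $\CU_0$ contains a continuum of elements between $u_\infty$ and $w$. All of them are V.S.S.
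\end{proof}

\end{document}
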